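\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.8]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Heff}{H_{\mathrm{eff}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mom}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\step}[1]{\emph{\underline{#1:}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{result*}{Main result}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the lattice limit for Fokker-Planck equations\\
with tilted periodic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Herrmann and Niethammer showed that the masses in the wells of a tilted periodic
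potential obey a lattice equation when the diffusion is small, and they estimated
the error. We derive their theorem by testing the Fokker-Planck equation with two
explicit weights and their translates. The first yields an exact balance law, and
the second shows that little mass stays on the barriers. No entropy or dissipation
estimate is needed, so the result holds uniformly for all initial probability
densities.
\end{abstract}

\noindent Keywords: \emph{tilted periodic potential}, \emph{Kramers' law},
\emph{metastability}, \emph{test function method}\\[2pt]
MSC (2020): 35B25, 35B40, 35Q84

{\scriptsize\tableofcontents}

\section{Introduction}\label{sect:intro}

This note is concerned with the Fokker-Planck equation
\begin{align}\label{PDE}
\tau\big(\partial_t\varrho-\Delta_x\varrho\big)
=\partial_p\Big(\nu^2\partial_p\varrho+\big(H'(p)-\sigma\big)\varrho\Big)
\end{align}
for a probability density $\varrho(t,x,p)$. It describes particles which diffuse
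freely in $x\in\R^n$ and carry an internal state $p\in\R$. That state is driven by
noise of small strength $\nu$ and by the effective potential
$\Heff(p):=H(p)-\sigma p$, where $H$ is periodic. If the tilt $\sigma$ is moderate,
$\Heff$ has infinitely many wells, and the particles hop between them at the rates
predicted by Kramers \cite{Kra40}. Herrmann and Niethammer \cite{HN20} turned this
picture into a quantitative theorem. Our purpose is to give a simpler proof of it.

\subsection{Partial masses and their limit dynamics}

\begin{assumption}[energy landscape]\label{Ass:Pot}
The function $H$ is $L$-periodic and smooth ($C^4$ is enough). The tilt $\sigma$
does not depend on $\nu$, and $H'-\sigma$ has exactly two zeros per period, both
of them simple.
\end{assumption}

This covers the whole subcritical regime of \cite{HN20}, in which
$\sigma_*:=\min H'<\sigma<\max H'=:\sigma^*$ and $H'$ is unimodal with no critical
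points other than its global extrema. We label the minima $P_j=P_0+jL$ and the
maxima $Q_j=Q_0+jL$ of $\Heff$ such that $P_j<Q_j<P_{j+1}$, and we set
\begin{align*}
J_j:=(Q_{j-1},Q_j)\,,\qquad K_j:=(P_j,P_{j+1})\,,\qquad
\gamma:=\exp\big(-\Heff/\nu^2\big)\,.
\end{align*}
Thus $\gamma$ is unimodal on the well $J_j$ with peak at $P_j$, while $1/\gamma$ is
unimodal on $K_j$ with peak at $Q_j$.

\begin{assumption}[time scale and initial data]\label{Ass:Data}
We have $0<\nu\le1$ and
\begin{align}\label{Kramers}
\tau:=\frac{\sqrt{|H''(P_0)H''(Q_0)|}}{2\pi}\,e^{-h/\nu^2}\,,\qquad
h:=\min\big\{\Heff(Q_{-1}),\Heff(Q_0)\big\}-\Heff(P_0)\,.
\end{align}
The initial datum is any probability density on $\R^n\times\R$ and may depend
on $\nu$.
\end{assumption}

For a bounded weight $f=f(p)$ we write
\begin{align*}
\mom{f}(t,x):=\int_\R f(p)\varrho(t,x,p)\dd p\,.
\end{align*}
Let $\chi_j$ be the indicator function of $J_j$. Let $\psi_j$ be the committor of
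the barrier at $Q_j$, that is, the continuous function which equals $0$ for
$p\le P_j$, equals $1$ for $p\ge P_{j+1}$, and has derivative proportional to
$1/\gamma$ on $K_j$. As in \cite{HN20} we consider
\begin{align*}
m_j:=\mom{\chi_j}\,,\qquad\qquad
\widetilde m_j:=\mom{\widetilde\chi_j}\quad\text{with}\quad
\widetilde\chi_j:=\psi_{j-1}-\psi_j\,.
\end{align*}
The partial masses $m_j$ are the quantities of interest. The $\widetilde m_j$
supply the initial data of the limit model, since they split any mass that starts
on top of a barrier correctly between the adjacent wells. That model involves the
lattice operator
\begin{align*}
(Ga)_j:=\begin{cases}
a_{j-1}-a_j&\text{for }\sigma>0\,,\\
a_{j-1}-2a_j+a_{j+1}&\text{for }\sigma=0\,,\\
a_{j+1}-a_j&\text{for }\sigma<0\,.
\end{cases}
\end{align*}

\begin{result*}[lattice limit with error bound]
Let $\breve m$ be the solution to
\begin{align}\label{Limit}
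\partial_t\breve m_j-\Delta_x\breve m_j=(G\breve m)_j\,,\qquad
\breve m_j(0,x)=\widetilde m_j(0,x)\,.
\end{align}
Then there is a constant $C$, depending only on $H$ and $\sigma$, such that
\begin{align}\label{Main}
\sum_{j\in\Z}\int_0^T\!\!\int_{\R^n}\big|m_j-\breve m_j\big|\dd x\dd t
\le C\nu^2\big(1+T^2\big)\qquad\text{for all }T>0\,.
\end{align}
\end{result*}

For $\sigma>0$ this is \cite[Theorem 11]{HN20},\footnote{The numbering is that of
the arXiv version. We correct two evident misprints there: the range
$0<\sigma<\sigma_*$ in the theorem should be $0<\sigma<\sigma^*$, and the indices
in the boundary conditions for $\psi_j$ are shifted by one.} except that we do not
require the initial energy and the initial second moment to be bounded. The cases
$\sigma\le0$, which are announced there, need no extra argument.

\subsection{Known approaches and proof strategy}

The proof in \cite{HN20} starts from the balance law for $\widetilde m_j$. Since
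$\psi_j$ has kinks, this law contains the point values $\varrho(t,x,P_j)$, and most
of the work goes into comparing them with $m_j$. The comparison uses the
dissipation of the Wasserstein gradient structure. To bound the dissipation one has
to control the decay of an energy which is unbounded below. This in turn requires
an entropy inequality, a variance estimate, and a bound for the first moment that
again involves the dissipation. We avoid this chain of estimates because point
values of $\varrho$ never appear.

Test functions that solve a Poisson equation are a known tool for such limits.
Evans and Tabrizian \cite{ET16} introduced them for symmetric double-well
potentials, and Seo and Tabrizian \cite{ST20} treated several wells; both papers
combine them with energy estimates and compactness. Landim and Seo \cite{LS19}
study diffusions on the circle by means of right hand sides that are constant on
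the wells, together with trace processes and tightness. A regularized committor is
also used by Peletier and Schlottke \cite{PS22} in their variational analysis of an
asymmetric double well. Our first weight is an explicit instance of these ideas.

For periodic drifts on the line, Landim and Maura \cite{LM25} describe all
metastable time scales by the resolvent method. Arista, Remenik, and Sep\'ulveda
\cite{ARS25} deduce the convergence to a Poisson process from classical exit time
asymptotics. These results are formulated as limit theorems and do not include an
error bound like \eqref{Main}.

\medskip\noindent
Our argument has three steps.
\begin{enumerate}
\item \step{Exact balance law}
In \S\ref{sect:Balance} we round off the kinks of $\psi_j$. The resulting weights
$\varphi_j$ define substitute masses $\widehat m_j$ whose fluxes are given exactly
by the true masses $m_j$.
\item \step{Little mass on the barriers}
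In \S\ref{sect:Error} we use the unimodality of $\gamma$ to bound $m-\widehat m$ by
the moments $\mom{\varphi_j'}$. Their time integrals are small, as one sees by
testing \eqref{PDE} with the primitive of $(p-c_j)\varphi_j'$ for a suitable
constant $c_j$.
\item \step{Stability of the lattice equation}
In \S\ref{sect:Limit} we conclude with Duhamel's formula, in the same way as
\cite{HN20}.
\end{enumerate}
Bounding an occupation time by a Lyapunov function, as in the second step, is a
classical device. We have not seen our particular choice elsewhere, and it is what
makes energy and compactness arguments unnecessary. Besides basic linear parabolic
theory, the only result we quote is Laplace's formula for a one-dimensional
integral.

\section{Asymptotic analysis}

The reflection $p\mapsto-p$ reverses the sign of $\sigma$, preserves both
assumptions and the value of $\tau$, and turns $m_j$, $\widetilde m_j$ into
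$m_{-j}$, $\widetilde m_{-j}$. It therefore suffices to treat
\begin{align*}
\sigma\ge0\,,\qquad\text{in which case}\qquad h=\Heff(Q_0)-\Heff(P_0)\,.
\end{align*}
Constants $C$ depend only on $H$ and $\sigma$. Relations between functions of $p$
are understood to hold away from the points $P_j$ and $Q_j$.

\subsection{Preliminaries}

The equation \eqref{PDE} has bounded Lipschitz coefficients, and $\varrho$ denotes
the solution generated by its fundamental solution, see \cite{Fri64}. It is
classical for $t>0$, continuous in $t\ge0$ with values in $\mathsf L^1$, and a
probability density at each time. We measure sequences $a=(a_j(x))_{j\in\Z}$ in the
space $\mathsf X:=\mathsf L^1(\Z\times\R^n)$, so that
\begin{align*}
\norm{a}:=\sum_{j\in\Z}\int_{\R^n}|a_j|\dd x\,,\qquad\qquad \norm{m(t)}=1\,.
\end{align*}
If $f$ has compact support and a Lipschitz derivative, two integrations by parts in
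$p$ give
\begin{align}\label{Moment}
(\partial_t-\Delta_x)\mom{f}=\mom{Af}\,,\qquad\text{where}\qquad
Af:=\frac{(\gamma f')'}{\eps\gamma}\,,\qquad \eps:=\frac{\tau}{\nu^2}\,.
\end{align}
Both moments in \eqref{Moment} are continuous in $t\ge0$ with values in
$\mathsf L^1(\R^n)$. Hence Duhamel's formula for the heat equation applies, and
integrating it in $x$ yields
\begin{align}\label{MomentInt}
\int_0^T\!\!\int_{\R^n}\mom{Af}\dd x\dd t
=\int_{\R^n}\big(\mom{f}(T,x)-\mom{f}(0,x)\big)\dd x\,.
\end{align}
The parameter $\eps$ is exponentially small in $\nu$. We further need the numbers
\begin{align*}
\mu_j:=\int_{J_j}\gamma\dd p\,,\qquad
\eta_j:=\int_{K_j}\frac{\dd p}{\gamma}\,,\qquad
\kappa:=e^{-\sigma L/\nu^2}\le1\,,\qquad
\lambda:=\frac{1}{\eps\mu_0\eta_0}\,.
\end{align*}
From $\gamma(p+L)=\gamma(p)/\kappa$ we get $\mu_j=\kappa^{-j}\mu_0$ and
$\eta_j=\kappa^j\eta_0$, and therefore
\begin{align}\label{Products}
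\frac1{\mu_j\eta_j}=\eps\lambda\,,\qquad\qquad
\frac1{\mu_{j+1}\eta_j}=\eps\lambda\kappa\,.
\end{align}

\begin{lemma}[Kramers' rate]\label{Lem:Rate}
We have $|\lambda-1|\le C\nu^2$.
\end{lemma}

\begin{proof}
Suppose that $V\in C^4([a,b])$ attains its minimum only at an interior point $z$,
and that $V''(z)>0$. Laplace's formula \cite[\S6.4]{BO99} then states that
\begin{align*}
\int_a^b e^{-V/\nu^2}\dd p
=\nu\sqrt{2\pi/V''(z)}\;e^{-V(z)/\nu^2}\big(1+O(\nu^2)\big)\,.
\end{align*}
We apply it to $\Heff$ on $J_0$ and to $-\Heff$ on $K_0$. By \eqref{Kramers}, the
product of the two results is $\mu_0\eta_0=\eps^{-1}(1+O(\nu^2))$. This proves the
claim for small $\nu$, and continuity extends it to all $\nu\le1$.
\end{proof}

\subsection{Substitute masses with exact fluxes}\label{sect:Balance}

The function
\begin{align*}
F_j(p):=\int_{-\infty}^p
\Big(\frac{\chi_j}{\mu_j}-\frac{\chi_{j+1}}{\mu_{j+1}}\Big)\gamma\dd q
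\end{align*}
is Lipschitz. It rises from $0$ to $1$ on $J_j$, returns to $0$ on $J_{j+1}$, and
vanishes elsewhere. We obtain our first weight by substituting $F_j$ for the
indicator function $\mathbf 1_{K_j}$ in the formula for the committor:
\begin{align*}
\psi_j(p)=\int_{-\infty}^p\frac{\mathbf 1_{K_j}}{\eta_j\gamma}\dd q\,,\qquad\qquad
\varphi_j(p):=\int_{-\infty}^p\frac{F_j}{\eta_j\gamma}\dd q\,.
\end{align*}
The corresponding substitute masses are
\begin{align*}
\widehat m_j:=\mom{\widehat\chi_j}\qquad\text{with}\qquad
\widehat\chi_j:=\varphi_{j-1}-\varphi_j\,.
\end{align*}
The scaling of $\gamma$, $\mu_j$, and $\eta_j$ under shifts gives
$\varphi_{j-1}(p)=\varphi_j(p+L)$, and likewise for $\psi_j$. Consequently,
\begin{align}\label{Window}
\widehat\chi_j(p)=\int_p^{p+L}\varphi_j'\dd q\,,\qquad\qquad
\widetilde\chi_j(p)=\int_p^{p+L}\psi_j'\dd q\,.
\end{align}

\begin{proposition}[exact balance law]\label{Prop:Balance}
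For all $j\in\Z$ we have
\begin{align}\label{Balance}
(\partial_t-\Delta_x)\widehat m_j
=\lambda\big(m_{j-1}-(1+\kappa)m_j+\kappa\,m_{j+1}\big)\,.
\end{align}
\end{proposition}

\begin{proof}
The definitions and \eqref{Products} give
\begin{align}\label{Poisson}
A\varphi_j=\frac{F_j'}{\eps\eta_j\gamma}
=\lambda\big(\chi_j-\kappa\chi_{j+1}\big)\,.
\end{align}
By \eqref{Window}, the weight $\widehat\chi_j=\varphi_{j-1}-\varphi_j$ has compact
support and a Lipschitz derivative, so we may insert it into \eqref{Moment}.
\end{proof}

\subsection{Error estimates}\label{sect:Error}

We first compare the weights. This step does not involve the solution.

\begin{lemma}[pointwise bounds for the weights]\label{Lem:Weights}
We have
\begin{align*}
\int_\R\varphi_j'\dd p\le C\,,\qquad
\sum_{j\in\Z}\big|\widehat\chi_j-\widetilde\chi_j\big|\le C\eps\,,\qquad
\sum_{j\in\Z}\big|\widehat\chi_j-\chi_j\big|\le C\eps+2L\sum_{j\in\Z}\varphi_j'\,.
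\end{align*}
\end{lemma}

\begin{proof}
\step{Tails of $\gamma$}
Let $p\in J_k$ with $k\in\{j,j+1\}$. The point $p$ cuts $J_k$ into two intervals,
and we call $I$ the one that does not contain $P_k$. The definition of $F_j$ and the
bound $\gamma\le\gamma(p)$ on $I$ give
\begin{align*}
\big|F_j(p)-\mathbf 1_{K_j}(p)\big|=\frac1{\mu_k}\int_I\gamma\dd q
\le\frac{L\gamma(p)}{\mu_k}\,.
\end{align*}
Outside of these two wells the left hand side vanishes. We divide by
$\eta_j\gamma(p)$ and use \eqref{Products} to find
\begin{align}\label{Tail}
\big|\varphi_j'-\psi_j'\big|\le L\lambda\eps\,(\chi_j+\chi_{j+1})\,,
\qquad\text{and hence}\qquad
\sum_{j\in\Z}\big|\varphi_j'-\psi_j'\big|\le C\eps\,.
\end{align}
The first claim follows because $\int_\R\psi_j'\dd p=1$, and the second one follows
from \eqref{Window}.

\step{Tails of $1/\gamma$}
Let $s_j$ be the indicator function of $(Q_j,\infty)$, which agrees with $\psi_j$
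outside of $K_j$. A point $p\in K_j$ cuts $K_j$ into two intervals, and now we call
$I$ the one that does not contain $Q_j$. Since $\psi_j'\le\psi_j'(p)$ on $I$, we get
\begin{align*}
\big|\psi_j(p)-s_j(p)\big|=\int_I\psi_j'\dd q\le L\psi_j'(p)\,.
\end{align*}
In view of $\chi_j=s_{j-1}-s_j$ this implies
$\sum_j|\widetilde\chi_j-\chi_j|\le2L\sum_j\psi_j'$. Together with \eqref{Tail} and
the second claim we obtain the third one.
\end{proof}

It remains to control the moments $\mom{\varphi_j'}$, whose weights are peaked at
the barriers. They need not be small initially, but their time integrals always
are.

\begin{proposition}[approximation error of the substitute masses]\label{Prop:Error}
For all $T>0$ we have
\begin{align*}
\int_0^T\norm{m(t)-\widehat m(t)}\dd t\le C\eps(1+T)\,.
\end{align*}
\end{proposition}

\begin{proof}
The function $\varphi_j'$ is nonnegative and supported in $[Q_{j-1},Q_{j+1}]$. We
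define its barycenter and our second weight by
\begin{align*}
c_j:=\frac{\int_\R q\,\varphi_j'(q)\dd q}{\int_\R\varphi_j'(q)\dd q}\,,\qquad\qquad
u_j(p):=\int_{-\infty}^p(q-c_j)\,\varphi_j'(q)\dd q\,.
\end{align*}
By the choice of $c_j$, the weight $u_j$ is also supported in $[Q_{j-1},Q_{j+1}]$,
and its derivative is Lipschitz. On this interval we have $|p-c_j|\le2L$, so
Lemma~\ref{Lem:Weights} gives $|u_j|\le C(\chi_j+\chi_{j+1})$.

Differentiating $\gamma u_j'=(p-c_j)\gamma\varphi_j'$ and using \eqref{Poisson} we
find
\begin{align*}
\varphi_j'=\eps Au_j-\eps(p-c_j)A\varphi_j
\le\eps Au_j+C\eps(\chi_j+\chi_{j+1})\,.
\end{align*}
We multiply by $\varrho\ge0$, integrate, and apply \eqref{MomentInt} to $u_j$. With
$M_j(t):=\int_{\R^n}(m_j+m_{j+1})\dd x$ the result is
\begin{align*}
\int_0^T\!\!\int_{\R^n}\mom{\varphi_j'}\dd x\dd t
\le C\eps\Big(M_j(0)+M_j(T)+\int_0^TM_j\dd t\Big)\,.
\end{align*}
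Since $\sum_jM_j(t)=2$, the third bound in Lemma~\ref{Lem:Weights} now yields
\[
\int_0^T\norm{m-\widehat m}\dd t
\le C\eps T+2L\sum_{j\in\Z}\int_0^T\!\!\int_{\R^n}\mom{\varphi_j'}\dd x\dd t
\le C\eps(1+T)\,.\qedhere
\]
\end{proof}

\subsection{Passage to the limit}\label{sect:Limit}

For $0\le k\le1$ we set $(G_ka)_j:=a_{j-1}-(1+k)a_j+ka_{j+1}$. The right hand side
of \eqref{Balance} is then $\lambda(G_\kappa m)_j$. Moreover, $G=G_{\kappa_0}$, where
$\kappa_0:=0$ for $\sigma>0$ and $\kappa_0:=1$ for $\sigma=0$. Shifts are isometries
of $\mathsf X$, so the operator norms satisfy
\begin{align*}
\norm{G_k}\le4\,,\qquad \norm{G_\kappa-G}\le2|\kappa-\kappa_0|\,,\qquad
\norm{e^{tG_k}}\le e^{-(1+k)t}\,e^{t\norm{G_k+(1+k)\mathrm{Id}}}\le1\,.
\end{align*}
As $G$ commutes with the heat flow, $S(t):=e^{t\Delta_x}e^{tG}$ is a contraction
semigroup on $\mathsf X$. The unique solution to \eqref{Limit} in
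$C([0,\infty);\mathsf X)$ is $\breve m(t)=S(t)\widetilde m(0)$.

\begin{theorem}[convergence to the lattice equation]\label{Thm}
Under Assumptions~\ref{Ass:Pot} and~\ref{Ass:Data} we have, for all $T>0$,
\begin{align}\label{Sharp}
\int_0^T\norm{m(t)-\breve m(t)}\dd t\le C(\eps+\delta)\big(1+T^2\big)\,,\qquad
\delta:=|\lambda-1|+|\kappa-\kappa_0|\,.
\end{align}
In particular, the estimate \eqref{Main} holds.
\end{theorem}

\begin{proof}
Proposition~\ref{Prop:Balance} can be written as
\begin{align*}
(\partial_t-\Delta_x-G)\widehat m=r\,,\qquad
r:=G(m-\widehat m)+(\lambda G_\kappa-G)m\,,
\end{align*}
and $\norm{m}=1$ implies $\norm{r}\le4\norm{m-\widehat m}+4\delta$. The second bound
in Lemma~\ref{Lem:Weights} gives $\norm{\widehat m(0)-\widetilde m(0)}\le C\eps$. By
Duhamel's formula for $S$ and Proposition~\ref{Prop:Error} we thus have
\begin{align*}
\norm{\widehat m(t)-\breve m(t)}
\le\norm{\widehat m(0)-\widetilde m(0)}+\int_0^t\norm{r(s)}\dd s
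\le C\eps(1+t)+4\delta t\,.
\end{align*}
We integrate over $[0,T]$ and use Proposition~\ref{Prop:Error} once more to arrive
at \eqref{Sharp}.

Finally, $\eps$ is exponentially small, $|\kappa-\kappa_0|$ is exponentially small
or zero, and $|\lambda-1|\le C\nu^2$ by Lemma~\ref{Lem:Rate}. Hence
$\eps+\delta\le C\nu^2$, which proves \eqref{Main}.
\end{proof}

The derivation of \eqref{Sharp} uses the choice of $\tau$ only through the bounds
$\eps\le C$ and $\lambda\le C$. It therefore applies also to the refined time scale
$\tau=\nu^2/(\mu_0\eta_0)$, for which $\lambda=1$. For $\sigma>0$ the error is then
of order $\kappa+\tau\nu^{-2}$, which improves on the order
$\kappa+\tau^{1/2}\nu^{-2}$ noted after \cite[Theorem 11]{HN20}.

\end{document}
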